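\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\cen}[2]{\mathrm{C}_{#1}(#2)}
\newcommand{\nor}[2]{\mathrm{N}_{#1}(#2)}
\newcommand{\zen}[1]{\mathrm{Z}(#1)}
\newcommand{\R}[1]{\mathrm{R}(#1)}
\newcommand{\lara}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[The normalizer property for Blackburn groups]
{A short proof of the normalizer property for Blackburn groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\U$ be the unit group of the group ring of a group $G$ over a
$G$-adapted ring. Hertweck and Jespers proved that
$\nor{\U}{G}=\zen{\U}G$ if $G$ is a Blackburn group, that is, if $G$ has
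non-normal finite subgroups and their intersection is nontrivial. Their
proof depends on the classification of the finite Blackburn groups and on
an analysis of the class-preserving automorphisms of these groups. We give
a short proof which needs neither, and which treats finite and infinite
groups alike. We also note that an infinite Blackburn group can have
class-preserving automorphisms which are not inner.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $R$ be a \emph{$G$-adapted ring}: an integral
domain of characteristic zero, such as $\ZZ$, in which no prime that is the
order of an element of $G$ is invertible. Write $\U$ for the unit group of
$RG$. One says that $G$ has the \emph{normalizer property} if
$\nor{\U}{G}=\zen{\U}G$. Equivalently, every automorphism of $G$ which is
induced by conjugation with a unit of $RG$ is inner.

If $G$ has non-normal finite subgroups, their intersection is denoted by
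$\R{G}$, and $G$ is a \emph{Blackburn group} if $\R{G}\neq1$. Hertweck and
Jespers \cite[Theorem~3.3]{HJ} established the normalizer property for all
Blackburn groups. Combined with the work of Hertweck, Iwaki, Jespers and
Juriaans \cite{HIJJ}, this shows that for any group $G$ the hypercentral
units lie in $\zen{\U}G$. The purpose of this note is to give a simpler
proof of the Hertweck--Jespers theorem, in its full generality.

The earlier work starts from Blackburn's classification \cite{Bl} of the
finite Blackburn groups. Li, Parmenter and Sehgal \cite{LPS} verified the
normalizer property for the groups on his list. Herman and Li \cite{HL},
completing an argument of Hertweck \cite{He}, showed that all
class-preserving automorphisms of these groups are inner. The proof in
\cite{HJ}, the only one we know for arbitrary Blackburn groups, reproves
this result and uses it to make the given unit central in the group ring of
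a finite normal subgroup. It then sorts such subgroups into three types.
Two types are handled by results from \cite{HIJJ}, and the third by a
cohomological reduction followed by a calculation with class sums in two
further cases. Our proof uses no classification, not even that of Dedekind
groups, and it does not pass through the finite case.

Section~\ref{sec:units} collects four lemmas which hold for all groups.
Three are known, and the first two reductions they provide, to a finite
normal subgroup and to a subgroup of index prime to a given prime, are also
used in \cite{HJ}. The remaining one, Lemma~\ref{brauer}, says that an
automorphism induced by a unit agrees with an inner automorphism on the
subgroup generated by a finite normal subgroup of prime-power order and one
further element. It is obtained by applying the Brauer homomorphism before
the usual trace argument, and it takes the place of the calculation with
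class sums.

The theorem is proved in Section~\ref{sec:blackburn}. The main point is
Lemma~\ref{key}, which takes the place of the classification. Fix a subgroup
$Z$ of prime order in $\R{G}$. We factor a finite normal subgroup by the
subgroups which are maximal subject to not containing $Z$. The quotients
have a unique minimal subgroup, and in the situation at hand this forces the
relevant subgroups in them to be cyclic. We end with an example answering a
question left open in the introduction of \cite{HJ}: class-preserving
automorphisms of infinite Blackburn groups need not be inner.

\section{On automorphisms induced by units}\label{sec:units}

In this section $G$ is an arbitrary group. Automorphisms act on the right,
and $x^{y}=y^{-1}xy$. Let $u\in\nor{\U}{G}$, and let $\sigma$ be the
automorphism $g\mapsto g^{u}$ of $G$. Since $g^{-1}u(g\sigma)=u$, the rule
\begin{equation}\label{action}
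x\mapsto g^{-1}x(g\sigma)\qquad(x\in\supp(u),\ g\in G)
\end{equation}
defines an action of $G$ on the finite set $\supp(u)$, and the coefficients
of $u$ are constant on the orbits. An element $g$ fixes $x$ precisely when
$g\sigma=g^{x}$.

The first lemma is the standard reduction of Jespers, Juriaans, de Miranda
and Rogerio \cite[Theorem~1.4]{JJMR}, which is quoted in \cite{HJ}. We
supply a proof only to make plain that it is valid over every $G$-adapted
ring.

\begin{lemma}\label{support}
If $1\in\supp(u)$, then $\supp(u)$ generates a finite normal subgroup
of~$G$.
\end{lemma}

\begin{proof}
Let $M=\lara{\supp(u)}$. For $x\in\supp(u)$ and $g\in G$, both
$g^{-1}x(g\sigma)$ and $g^{-1}(g\sigma)$ lie in $\supp(u)$, so $x^{g}\in M$.
Thus $M$ is normal. The kernel of the action \eqref{action} has finite
index, and it centralizes $M$ because $1\in\supp(u)$. By Schur's theorem,
$M'$ is finite. As $M$ is finitely generated, it suffices to show that any
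homomorphism $\varphi$ from $M$ to an infinite cyclic group $\lara{t}$ is
trivial.

Let $\Lambda$ be the center of $RM$. In characteristic zero, group algebras
are semiprime \cite[Theorem~4.2.12]{Pa}, so $\Lambda$ has no nonzero
nilpotent elements. A central idempotent is supported on a finite subgroup
$E$ \cite[Theorem~4.3.8]{Pa}, and $RE$ has no idempotents besides $0$ and
$1$ since no prime divisor of $|E|$ is invertible in $R$ \cite{Co2}. So
$\Lambda$ has no others either.

Extend $m\mapsto m\cdot(m\varphi)$ to a ring homomorphism
$\theta\colon RM\to RM[t^{\pm1}]$. The element $u$ is a unit of $RM$, and
$(m\sigma)\varphi=m\varphi$ for $m\in M$ because $R[t^{\pm1}]$ is
commutative. Hence $u\theta$ and $u$ act in the same way on $M$, and
$(u\theta)u^{-1}=\sum z_{i}t^{i}$ is a unit of $\Lambda[t^{\pm1}]$. Modulo
any prime ideal of $\Lambda$ this unit is a monomial, so $z_{i}z_{j}$ is
nilpotent, hence zero, for $i\neq j$. Setting $t=1$ gives $\sum z_{i}=1$.
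The $z_{i}$ are thus orthogonal idempotents, and so $u\theta=ut^{i}$ for
some $i$. This means that $\varphi$ is constant on $\supp(u)$, which
contains $1$ and generates $M$.
\end{proof}

For the next two lemmas, suppose that $u\in RN$ for a finite normal subgroup
$N$ of $G$, and let $\ell$ be a prime divisor of $|N|$. Then $u^{-1}\in RN$.
Mapping $u$ to the group rings of the quotients of $G$, we see that $\sigma$
stabilizes every normal subgroup and induces the identity on $G/N$.
Multiplying $u$ by an element of $N$ preserves this setting and changes
$\sigma$ by the corresponding inner automorphism.

Two elementary facts will be used. A subgroup of finite index prime to
$\ell$ contains every finite normal $\ell$-subgroup. Also, if an
automorphism $\tau$ fixes a normal subgroup $Q$ element-wise, then
\begin{equation}\label{centralizes}
g^{-1}(g\tau)\text{ centralizes $Q$ for every group element $g$,}
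\end{equation}
since $x^{g}=(x^{g})\tau=x^{g\tau}$ for $x\in Q$.

We begin with the Ward--Coleman lemma (see \cite{Co1},
\cite[Lemma~2.9]{HIJJ} and \cite{Ba}).

\begin{lemma}\label{coleman}
There is $m\in N$ such that $\sigma$ agrees with conjugation by $m$ on a
subgroup of $G$ of finite index prime to $\ell$.
\end{lemma}

\begin{proof}
The augmentation of $u$ is a unit of $R$, so it does not lie in $\ell R$.
Hence some orbit of the action \eqref{action} has length prime to $\ell$.
Take a point $m$ of this orbit and its stabilizer.
\end{proof}

For $Q=1$, the next lemma is the well-known trace argument which shows that
$\sigma$ is class-preserving (see \cite[Proposition~2.6]{HIJJ} and
\cite{Ba}). The passage to general $Q$ is modeled on the treatment of
cyclic extensions of $\ell$-groups in the theory of permutation modules,
which goes back to Conlon \cite{Con}.

\begin{lemma}\label{brauer}
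Let $Q\leq N$ be a normal $\ell$-subgroup of $G$, possibly trivial, and let
$g\in G$. Then there is $m\in N$ such that $\sigma$ agrees with conjugation
by $m$ on $\lara{Q,g}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{coleman} we may assume that $\sigma$ fixes $Q$ element-wise,
so that $u$ commutes with $Q$. Let $C=\cen{N}{Q}$, a normal subgroup of $G$.
We must find $m\in C$ with $g\sigma=g^{m}$.

Let $k=R/\ell R\neq0$, and map $RN$ to $kC$ by deleting the terms outside
$C$ and reducing modulo $\ell$. On elements $x,y$ which commute with $Q$,
this map (the Brauer homomorphism) is multiplicative. Indeed, the
coefficient of $c\in C$ in $xy$ is $\sum_{a\in N}x_{a}y_{a^{-1}c}$, the
summand is constant on the orbits of $Q$ acting by conjugation on $N$, and
the orbits outside $C$ have length divisible by $\ell$. So the image $w$ of
$u$ is a unit of $kC$.

By \eqref{centralizes} we have $g\sigma\in gC$. Comparing the terms of
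$gu=u(g\sigma)$ which lie in this coset gives $gw=w(g\sigma)$ in $kG$. Let
$\varepsilon\colon kG\to k$ be the sum of the coefficients over the set
$g^{C}=\{g^{c}\mid c\in C\}$. Then $\varepsilon(xy)=\varepsilon(yx)$ for
$x\in kC$ and $y\in kG$, so
\[ \varepsilon(g\sigma)=\varepsilon(w^{-1}gw)=\varepsilon(g)=1. \]
Hence $g\sigma\in g^{C}$.
\end{proof}

The last lemma is the familiar averaging argument behind
restriction--corestriction in degree one.

\begin{lemma}\label{average}
Let $L$ be a finite normal $\ell$-subgroup of a group $\Gamma$, for a prime
$\ell$, and let $\tau$ be an automorphism of $\Gamma$ inducing the identity
on $\Gamma/L$. If $\tau$ agrees with conjugation by an element of $L$ on a
subgroup $F$ of finite index $r$ prime to $\ell$, then $\tau$ is conjugation
by an element of $L$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ fixes $F$ element-wise. As $L\leq F$, the elements
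$\delta(g)=g^{-1}(g\tau)$ lie in $\zen{L}$, by \eqref{centralizes}. We have
$\delta(xg)=\delta(x)^{g}\delta(g)$, so $\delta$ is constant on each coset
$Fx$. The product $a$ of the values of $\delta$ on the $r$ cosets satisfies
$a=a^{g}\delta(g)^{r}$ for all $g\in\Gamma$. Taking $r$-th roots in
$\zen{L}$, we obtain an element $b\in\zen{L}$ with $b=b^{g}\delta(g)$, that
is, $g\tau=g^{b}$, for all $g\in\Gamma$.
\end{proof}

\section{The normalizer property holds for Blackburn groups}
\label{sec:blackburn}

Now let $G$ be a Blackburn group. A non-normal finite subgroup contains a
non-normal cyclic subgroup, so the normal subgroup $\R{G}$ is finite and
cyclic. Fix a subgroup $Z=\lara{z}$ of $\R{G}$ of prime order $p$. Then $Z$
is normal in $G$, and
\begin{equation}\label{hyp}
\text{every finite subgroup of $G$ not containing $Z$ is normal in $G$.}
\end{equation}
Nothing else about $G$ will be needed.

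Let $N$ be a finite normal subgroup of $G$ containing $Z$. By \eqref{hyp},
each $p'$-element of $N$ generates a normal subgroup of $G$. Hence, as in
\cite[Lemma~3.1]{HJ}, these elements form a normal subgroup $H$ of $G$, and
$N/H$ is a $p$-group. All subgroups of $H$ are normal in $G$. In particular,
$H$ is the direct product of its Sylow subgroups $H_{q}$, and its subgroups
of prime order are central in $H$.

The following lemma reflects a standard property of power automorphisms.

\begin{lemma}\label{power}
Let $Q\leq H$ have prime order $q$. Then $\cen{N}{Q}=H_{q}\times K$ for a
normal $q'$-subgroup $K$ of $G$.
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem, the normal Sylow subgroup $H_{q}$ of
$\cen{N}{Q}$ has a complement $K$. Let $s\in K$ and $Q=\lara{x}$. If
$y\in H_{q}\setminus Q$ has order $q$, then $s$ fixes $x$ and normalizes
both $\lara{y}$ and $\lara{xy}$, so $s$ fixes $y$. Thus on each cyclic
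subgroup of $H_{q}$, the element $s$ induces a $q'$-automorphism which fixes
the elements of order $q$. Such an automorphism is trivial. Hence
$\cen{N}{Q}=H_{q}\times K$, and $K$ is characteristic in the normal subgroup
$\cen{N}{Q}$ of $G$.
\end{proof}

We come to the main step.

\begin{lemma}\label{key}
Let $Q\leq H$ have prime order, let $C=\cen{N}{Q}$, and let
$n\in N\setminus C$. If each element of $G$ commutes modulo $H$ with some
element of the coset $nC$, then $n$ is central in $G$ modulo $H$.
\end{lemma}

\begin{proof}
Let $\T$ be the set of maximal members among the subgroups of $N$ which
contain $H$ but not $Z$. We show that $n$ is central in $G$ modulo each
$T\in\T$, and that $\bigcap\T=H$.

Let $T\in\T$. By \eqref{hyp}, both $T$ and a Sylow $p$-subgroup of $T$ are
normal in $G$. The latter therefore centralizes $Q$, as does $H$, and so
$T\leq C$. Let bars denote images in $G/T$. By maximality of $T$, every
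nontrivial subgroup of the $p$-group $\bar{N}$ contains $\bar{Z}$. Hence the
abelian subgroups of $\bar{N}$ are cyclic.

Put $Y=\lara{n}C$. Given $c\in C$, choose $m\in nC$ commuting with $c$
modulo $H$. Then $\lara{\bar{c},\bar{m}}$ is a cyclic $p$-group. As
$\bar{c}\in\bar{C}$ and $\bar{m}\notin\bar{C}$, we must have
$\bar{c}\in\lara{\bar{m}^{p}}$. Thus $\bar{C}$ lies in the Frattini subgroup
of $\bar{Y}$, and consequently $\bar{Y}=\lara{\bar{m}}$ for \emph{every}
$m\in nC$. By hypothesis, each element of $\bar{G}$ centralizes one of these
generators of $\bar{Y}$, so it centralizes $\bar{n}$.

Finally, if $\bigcap\T\neq H$, then $\bigcap\T$ contains an element $t$ of
order $p$. We have $t\notin Z$, so $\lara{t}$ is normal in $G$ and
$\lara{t,z}=\lara{t}\times Z$. The group $H\lara{tz}$ does not contain $Z$,
since its Sylow $p$-subgroup $\lara{tz}$ does not. It therefore lies in some
$T\in\T$. But then $T$ contains $t$ and $tz$, and hence $z$, a
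contradiction.
\end{proof}

\begin{theorem}[Hertweck--Jespers]\label{main}
Let $G$ be a group which has non-normal finite subgroups, and assume that
their intersection is nontrivial. Let $R$ be a $G$-adapted ring and $\U$ the
unit group of $RG$. Then $\nor{\U}{G}=\zen{\U}G$.
\end{theorem}

\begin{proof}
Let $u\in\nor{\U}{G}$ induce the automorphism $\sigma$. We have to prove
that $\sigma$ is inner, and to this end we may multiply $u$ by elements of
$G$. By Lemma~\ref{support} we may assume that $u\in RN$ for a finite normal
subgroup $N$, which we enlarge so that it contains $Z$. Let $H$ be as above.

Lemma~\ref{coleman} for the prime $p$, and Lemma~\ref{average} for the
normal $p$-subgroup $N/H$ of $G/H$, show that $\sigma$ acts on $G/H$ as
conjugation by an element of $N$. So we may assume that $\sigma$ induces the
identity on $G/H$.

For each prime $q$ dividing $|H|$ choose $h_{q}\in H$ of order $q$, and let
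$h$ be the product of these commuting elements. We claim that $\sigma$ may
also be assumed to fix $h$, and with it every $h_{q}$. By Lemma~\ref{brauer}
with $Q=1$, we have $h\sigma=h^{n}$ for some $n\in N$. If $h\sigma\neq h$,
then $n\notin C=\cen{N}{h_{q}}$ for some $q$. For any $g\in G$,
Lemma~\ref{brauer} with $Q=\lara{h_{q}}$ provides $m\in N$ such that
\[ h_{q}^{m}=h_{q}\sigma=h_{q}^{n}\qquad\text{and}\qquad
   g^{m}=g\sigma\in gH. \]
Thus $m\in nC$, and $m$ commutes with $g$ modulo $H$. By Lemma~\ref{key},
$n$ is central in $G$ modulo $H$. So conjugation by $un^{-1}$ fixes $h$ and
still induces the identity on $G/H$, which proves the claim.

Now let $q$ be any prime dividing $|H|$, and write
$\cen{N}{h_{q}}=H_{q}\times K_{q}$ as in Lemma~\ref{power}. This group
contains $H$, so $\sigma$ induces the identity on $G/H_{q}K_{q}$. By
Lemma~\ref{coleman}, $\sigma$ agrees with conjugation by some $m\in N$ on a
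subgroup of finite index prime to $q$. That subgroup contains $h_{q}$, which
is fixed by $\sigma$, so $m\in H_{q}K_{q}$. Lemma~\ref{average}, applied to
the normal $q$-subgroup $H_{q}K_{q}/K_{q}$ of $G/K_{q}$, shows that $\sigma$
acts on $G/K_{q}$ as conjugation by some $a_{q}\in H_{q}$.

Let $a\in H$ be the product of the $a_{q}$. Since $a_{r}\in K_{q}$ for
$r\neq q$, conjugation by $a$ agrees with $\sigma$ modulo each $K_{q}$, and
it also does so modulo $H$. As $K_{q}$ is a $q'$-group,
$H\cap\bigcap_{q}K_{q}=1$. Hence $\sigma$ is conjugation by $a$.
\end{proof}

Unlike in the finite case, the theorem cannot be derived from the fact that
$\sigma$ is class-preserving alone.

\begin{example}
Let $A$ be the Pr\"ufer $3$-group, and let
$G=A\rtimes(\lara{x}\times\lara{t})$, where $x$ has order $4$, $t$ has
infinite order, and $a^{x}=a^{-1}$ and $a^{t}=a^{2}$ for $a\in A$. A finite
subgroup of $G$ either lies in $A$, and then it is normal, or it contains
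$x^{2}$. As $\lara{x}$ is not normal, $G$ is a Blackburn group.

Let $\tau$ be the automorphism which fixes $x$ and $t$ and sends each
$a\in A$ to $a^{5}$. Since $2$ is a primitive root modulo every power of
$3$, for each $a\in A$ there is an integer $j$ with $a^{5}=a^{t^{j}}$, and
then $(ay)\tau=(ay)^{t^{j}}$ for all $y\in\lara{x,t}$. So $\tau$ is
class-preserving. It is not inner, because the elements of $G$ act on $A$ as
the $3$-adic units $\pm2^{j}$ with $j\in\ZZ$, and none of these equals $5$.
\end{example}

\end{document}
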